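\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Bbbb}{\mathbb{B}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\res}{\upharpoonright}

\title[Nonvanishing of $\lim^k\mathbf{A}$ in a submodel]{Simultaneous nonvanishing of $\lim^k\mathbf{A}$ in a submodel of a Hechler extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bannister and Moore proved the consistency of $\mathfrak b=\mathfrak d=\omega_n$ with $\lim^k\Abf\neq0$ for $1\leq k\leq n$, and of $\mathfrak b=\mathfrak d=\omega_{\omega+2}$ with $\lim^k\Abf\neq0$ for all $k\geq1$.
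We give a short proof which treats all $k$ by one argument and uses no squares, weak diamonds, or cardinal arithmetic.
The witnesses are generic finite perturbations of trivial families in a Cohen-then-Hechler extension.
They are nontrivial in the submodel which they generate together with the Hechler reals.
The proof works over any ground model and also allows $\omega_{\omega+1}$ in place of $\omega_{\omega+2}$.
\end{abstract}

\maketitle

\section{Introduction}

For $x\in\omega^\omega$, let $I_x=\{(i,j)\in\omega\times\omega\mid j\leq x(i)\}$.
The groups $\bigoplus_{I_x}\Zbb$ and the restriction maps between them form an inverse system $\Abf$.
Marde\v{s}i\'c and Prasolov \cite{MP} found that its derived limits obstruct the additivity of strong homology, and that CH implies $\lim^1\Abf\neq0$.
Two results frame what can happen in higher degrees:
\begin{itemize}
    \item by Goblot's theorem \cite{Goblot}, $\lim^k\Abf=0$ whenever $\mathfrak d<\aleph_k$;
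    \item by work of Bergfalk \cite{Bergfalk} for $k=2$ and of Veli\v{c}kovi\'c and Vignati \cite{VV} in general, each individual $\lim^k\Abf$ is consistently nonzero.
\end{itemize}
This leads to the following special case of a question from \cite{BHLH}.

\begin{question}
    Can all of the limits $\lim^k\Abf$ with $k\geq 1$ and $\aleph_k\leq\mathfrak d$ be nonzero at once when $\mathfrak d$ is large?
\end{question}

Casarosa and Lambie-Hanson \cite{CLH} handled the degrees $k\geq2$.
Bannister and Moore then added the degree $k=1$:

\begin{thm}[{\cite[Theorem 1.2]{BM}}]\label{snv_thm}
    If ZFC is consistent, then so is ZFC together with either of the following:
    \begin{enumerate}
        \item $\mathfrak b=\mathfrak d=\omega_n$ and $\lim^k\Abf\neq0$ for $1\leq k\leq n$, where $n\geq1$ is given;
        \item $\mathfrak b=\mathfrak d=\omega_{\omega+2}$ and $\lim^k\Abf\neq0$ for $1\leq k<\omega$.
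    \end{enumerate}
\end{thm}

Their proof has two parts.
For $k=1$, they modify Hechler's nonlinear iteration so that it also adds a coherent family.
For $k\geq2$, they force over $L$ with the product of this poset and posets adding subsets of uncountable cardinals.
This provides the squares and weak diamonds needed for the stepping-up constructions of \cite{CLH}.
See \cite{Bannister, Casarosa} for other work on the guessing principles used in such constructions.

We will deduce Theorem \ref{snv_thm} from a single statement about ccc forcing.
Here $\cof(D)$ is the least size of a cofinal subset of $D$.

\begin{thm}\label{main_thm}
    Suppose $D$ is a well-founded poset in which every countable set has a strict upper bound.
    Then in some ccc extension, $D$ is isomorphic to a cofinal subset of $(\omega^\omega,<^*)$ and $\lim^k\Abf\neq0$ for every $k\geq1$ with $\aleph_k\leq\cof(D)$.
\end{thm}

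The hypothesis implies $\cof(D)\geq\aleph_1$, and the case $k=1$ is \cite[Theorem 1.1]{BM}.
By Goblot's theorem, the range of $k$ is the largest possible.
Taking $D=\omega_{\omega+1}$ makes all of the limits nonzero with $\mathfrak d=\aleph_{\omega+1}$, a value which was left open in \cite{CLH}.

The idea is to leave Hechler's poset as it is and to pass to a submodel.
We first add a Cohen generic cochain $\Psi$ and Cohen generic finitely supported errors $\varepsilon$.
We then add Hechler reals along $D$, and let $\Phi$ be the restriction of $d\Psi+\varepsilon$ to the regions under their graphs.
In the submodel generated by $\Phi$ and the Hechler reals, the chain condition, the cofinality of the Hechler reals, and the coherence of $\Phi$ are all inherited from the full extension.
Only nontriviality needs an argument.
For this we change $\Psi$ and $\varepsilon$ at one point of $\omega\times\omega$ so that a value of $\Phi$ changes, while the corresponding values of a supposed trivialization do not.

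Several ingredients are borrowed.
The use of Hechler reals indexed by $D$, and of a point lying above some of their graphs and below others, comes from the treatment of $k=1$ in \cite[\S2]{BM}.
Lemma \ref{free_lem} is a variant for posets of Kuratowski's free set theorem \cite{Kuratowski}, with the same inductive proof.
Studying a submodel through automorphisms of the forcing is a classical method; see \cite{Jech}.

Section \ref{hechler_section} reviews Hechler's iteration, with proofs.
Section \ref{model_section} defines the model, and section \ref{snv_section} proves both theorems.
Apart from textbook forcing, the proofs quote only the standard description of $\lim^k\Abf$ by coherent families.

\section{Hechler's nonlinear iteration}\label{hechler_section}

Fix $D$ as in Theorem \ref{main_thm} and write $D/a=\{b\in D\mid b<a\}$.
The following is the well-founded case of the forcing from \cite{Hechler}; see also \cite{Burke}.

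\begin{defn}\label{hechler_def}
    The posets $\Hbb_A$, for $A\subseteq D$ downward closed, are defined by recursion.
    A condition is a function $q$ on a finite subset of $A$ with values $q(a)=(s^q_a,\dot f^q_a)$, where $s^q_a\in\omega^{<\omega}$ and $\dot f^q_a$ is a nice $\Hbb_{D/a}$-name for a member of $\omega^\omega$.
    We put $r\leq q$ if $\dom(r)\supseteq\dom(q)$ and, for each $a\in\dom(q)$,
    \begin{itemize}
        \item $s^r_a$ extends $s^q_a$;
        \item $r\res(D/a)$ forces that $\dot f^r_a\geq\dot f^q_a$ pointwise and that $s^r_a(i)\geq\dot f^q_a(i)$ whenever $|s^q_a|\leq i<|s^r_a|$.
    \end{itemize}
    Let $\Hbb=\Hbb_D$.
    The \emph{stem} of $q$ is the function $a\mapsto s^q_a$.
    For a generic filter $H\subseteq\Hbb$, let $x_a=\bigcup\{s^q_a\mid q\in H,\ a\in\dom(q)\}$.
\end{defn}

Two properties are immediate from the definition.
First, if $r\in\Hbb_A$ extends $q\res A$, then $r\cup q\res(D\setminus A)$ extends both $r$ and $q$.
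Thus $\Hbb_A$ is a complete suborder of $\Hbb$.
Second, if the stems of two conditions agree on their common domain, then taking pointwise maxima of the names gives a common extension whose stem is the union of the two stems.
Thus $\Hbb$ is ccc by the $\Delta$-system lemma.

Say that $q$ \emph{separates $A$ at $i$} if, for all $a\in\dom(q)$, we have $|s^q_a|>i$ exactly when $a\in A$.
This depends only on the stem of $q$.

\begin{lem}\label{sep_lem}
    Let $A\subseteq D$ be downward closed and let $q\in\Hbb$.
    \begin{enumerate}
        \item\label{sep_dense} For every sufficiently large $i$, some extension of $q$ separates $A$ at $i$.
        \item\label{sep_point} Suppose $q$ separates $A$ at $i$, the condition $q'$ has the same stem as $q$, and $j>0$ exceeds every entry of every $s^q_a$.
        Then for each finite $F\subseteq D$, some common extension of $q$ and $q'$ forces
        \[\{a\in F\mid j\leq x_a(i)\}=F\setminus A.\]
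    \end{enumerate}
\end{lem}

\begin{proof}
    For (\ref{sep_dense}), let $i\geq|s^q_a|$ for all $a\in\dom(q)$, and fix a well-ordering of $D$ extending $<$.
    Call $b\in\dom(q)\cap A$ \emph{short} if $|s^q_b|\leq i$.
    If there are short coordinates, let $b$ be the last one.
    Strengthen $q$ on $D/b\subseteq A$ so as to decide $\dot f^q_b\res(i+1)$, and use the decided values to extend $s^q_b$ to length $i+1$.
    Nothing outside $A$ has changed, and every short coordinate of the new condition precedes $b$.
    Hence finitely many repetitions remove all short coordinates.

    For (\ref{sep_point}), take a common extension with the same stem.
    Add to its domain each missing $a\in F$, letting $s_a$ consist of $i+1$ zeros if $a\in A$ and be empty otherwise.
    Now $s_a(i)<j$ for $a\in F\cap A$.
    For $a\in F\setminus A$ we have $|s_a|\leq i$, so replacing $\dot f_a$ by a name for $\max(\dot f_a,j)$ forces $x_a(i)\geq j$.
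\end{proof}

\begin{lem}[Hechler]\label{cofinal_lem}
    $\Hbb$ forces that $a\mapsto x_a$ is an isomorphism of $D$ with a cofinal subset of $(\omega^\omega,<^*)$.
\end{lem}

\begin{proof}
    Any $a$ can be added to the domain of a condition, so Lemma \ref{sep_lem}(\ref{sep_dense}) with $A=D$ shows that $x_a\in\omega^\omega$.
    If $\dot y$ is an $\Hbb_{D/a}$-name for a member of $\omega^\omega$, then replacing $\dot f^q_a$ by a name for $\max(\dot f^q_a,\dot y+1)$ shows that $\dot y<^*x_a$ is forced.
    In particular, $b<a$ implies $x_b<^*x_a$.
    By the ccc and the hypothesis on $D$, every nice name for a real is an $\Hbb_{D/a}$-name for some $a$, so the $x_a$ are cofinal.
    Finally, if $a\not\leq b$, then Lemma \ref{sep_lem} with $A=\{c\mid c\leq b\}$ and $F=\{a,b\}$ shows that $x_b(i)<x_a(i)$ for infinitely many $i$.
\end{proof}

\section{Coherent families in an intermediate extension}\label{model_section}

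We first recall the combinatorial form of $\lim^k\Abf$.
Suppose $\langle x_a\mid a\in D\rangle$ is a family of distinct members of $\omega^\omega$.
For $u=(u_0,\ldots,u_{k-1})\in D^k$, let $u^\ell$ be $u$ with the entry $u_\ell$ deleted, and let $I_u=\bigcap_{\ell<k}I_{x_{u_\ell}}$, with $I_\emptyset=\omega\times\omega$.
A \emph{$k$-family} is a family $\Phi=\langle\Phi_u\colon I_u\to\Zbb\mid u\in D^k\rangle$ which is \emph{alternating}: permuting $u$ multiplies $\Phi_u$ by the sign of the permutation.
In particular, a $0$-family is a single function on $\omega\times\omega$.
For $v\in D^{k+1}$, put
\[d\Phi_v=\sum_{\ell\leq k}(-1)^\ell\Phi_{v^\ell}\]
on the common domain of the summands.
We use the same formula for any alternating family of functions or of integers.
The operator $d$ preserves alternation and satisfies $dd=0$.

For $k\geq1$, a $k$-family $\Phi$ is \emph{coherent} if every $d\Phi_v$ has finite support.
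It is \emph{trivial} if there is a $(k-1)$-family $\Upsilon$ such that every $\Phi_u-d\Upsilon_u$ has finite support.
By \cite[Theorem 3.3]{Bergfalk}, $\lim^k\Abf=0$ if and only if every coherent $k$-family indexed by all of $\omega^\omega$ is trivial.

If the $x_a$ are cofinal, then a nontrivial coherent $k$-family indexed by $D$ already gives $\lim^k\Abf\neq0$.
Indeed, for $y\in\omega^\omega$ choose $a(y)\in D$ with $y\leq^*x_{a(y)}$, taking $a(x_b)=b$.
Assign to $(y_0,\ldots,y_{k-1})$ the function on $\bigcap_\ell I_{y_\ell}$ which agrees with $\Phi_{(a(y_0),\ldots,a(y_{k-1}))}$ where the latter is defined, and is $0$ at the finitely many other points.
The resulting family is coherent, and it is nontrivial because it extends $\Phi$.

We now define the model.
Fix a linear ordering of $D$, and let $T$ be the set of finite sequences from $D$ which are strictly increasing in this ordering, including the empty sequence.
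Let $E$ be the countable group of finitely supported functions $\omega\times\omega\to\Zbb$.

\begin{defn}\label{model_def}
    $\Cbb$ is the Cohen poset of finite partial functions which send
    \begin{itemize}
        \item pairs $(t,z)\in T\times(\omega\times\omega)$ to integers;
        \item sequences $u\in T$ to members of $E$.
    \end{itemize}
    A generic filter gives functions $\Psi_t\colon\omega\times\omega\to\Zbb$ and $\varepsilon_u\in E$ for $t,u\in T$.
    We extend $\Psi$ and $\varepsilon$ to alternating families indexed by $D^{<\omega}$.
    Let $\dot\Hbb$ name the poset of Definition \ref{hechler_def} as computed in the extension by $\Cbb$.
    In the extension by $\Cbb*\dot\Hbb$, define
    \[\Phi_u=(d\Psi_u+\varepsilon_u)\res I_u\qquad(\emptyset\neq u\in D^{<\omega}).\]
\end{defn}

Since $\Cbb$ is ccc, every countable subset of $D$ in the Cohen extension is covered by a countable set in $V$.
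Thus section \ref{hechler_section} applies there.

Let $\Bbbb$ be the Boolean completion of the ccc poset $\Cbb*\dot\Hbb$.
For $S\subseteq D$, let $\Bbbb_S$ be the $\sigma$-subalgebra of $\Bbbb$ generated by the Boolean values
\[\|x_a(i)=j\|\quad\text{and}\quad\|z\in I_u\wedge\Phi_u(z)=m\|,\]
where $a\in S$, $\emptyset\neq u\in S^{<\omega}$, and $i,j,z,m$ are arbitrary.
By the ccc, the supremum of any subset of $\Bbbb$ is the supremum of a countable subset of it.
Hence $\Bbbb_D$ is a complete subalgebra.
For $G\subseteq\Bbbb$ generic, our model is the ccc extension
\[W=V[G\cap\Bbbb_D].\]

\begin{lem}\label{coherent_lem}
    In $W$, the map $a\mapsto x_a$ is an isomorphism of $D$ with a cofinal subset of $(\omega^\omega,<^*)$, and $\Phi\res D^k$ is coherent for each $k\geq1$.
\end{lem}

\begin{proof}
    Both $\langle x_a\mid a\in D\rangle$ and $\Phi$ can be read from $G\cap\Bbbb_D$, so they belong to $W$.
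    The first assertion holds in $V[G]$ by Lemma \ref{cofinal_lem}, and therefore in $W$.
    The second holds because $d\Phi_v=d\varepsilon_v\res I_v$.
\end{proof}

\begin{lem}\label{support_lem}
    Every countable subset of $\Bbbb_D$ is contained in $\Bbbb_S$ for some countable $S$.
    If two generic filters on $\Bbbb$ give the same $x_a$ for $a\in S$ and the same $\Phi_u$ for $\emptyset\neq u\in S^{<\omega}$, then they agree on $\Bbbb_S$.
\end{lem}

\begin{proof}
    Any countably many of the algebras $\Bbbb_S$ with $S$ countable are contained in a single one.
    Their union is therefore a $\sigma$-algebra, and so equals $\Bbbb_D$.
    This gives the first assertion.
    For the second, the two filters agree on the generators of $\Bbbb_S$.
    By genericity, agreement is preserved under complements and under suprema of sequences in $V$.
\end{proof}

\section{Simultaneous nonvanishing}\label{snv_section}

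It remains to show that $\Phi\res D^k$ is nontrivial in $W$ when $\cof(D)\geq\aleph_k$.
This hypothesis is used only through the next lemma.

\begin{lem}\label{free_lem}
    Suppose $k\geq1$, $P$ is a poset with $\cof(P)\geq\aleph_k$, and $S(t)\subseteq P$ is countable for each $t\in P^{k-1}$.
    Then there is $w\in P^k$ with no entry in the downward closure of $\bigcap_{\ell<k}S(w^\ell)$.
\end{lem}

\begin{proof}
    We use induction on $k$.
    For $k=1$, the lemma says that $S(\emptyset)$ is not cofinal.

    Let $k>1$.
    Build an increasing chain $\langle M_\xi\mid\xi<\omega_{k-1}\rangle$ of subsets of $P$ of size at most $\aleph_{k-1}$ such that $M_{\xi+1}$ includes $S(t)$ for all $t\in(M_\xi)^{k-1}$ and has an element outside the downward closure of $M_\xi$.
    The union $M$ is closed under $S$.
    Any subset of $M$ of size less than $\aleph_{k-1}$ lies in some $M_\xi$, so $\cof(M)\geq\aleph_{k-1}$.
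    Since $|M|<\aleph_k$, there is $b\in P$ outside the downward closure of $M$.

    Apply the inductive hypothesis to $M$ and the map $t\mapsto S(t^\frown b)\cap M$ to get $v\in M^{k-1}$, and let $w=v^\frown b$.
    As $S(w^{k-1})=S(v)\subseteq M$, we have
    \[\bigcap_{\ell<k}S(w^\ell)\subseteq\bigcap_{\ell<k-1}\bigl(S((v^\ell)^\frown b)\cap M\bigr).\]
    The downward closure of the right side contains neither $b$ nor any entry of $v$.
\end{proof}

\begin{lem}\label{nontrivial_lem}
    If $k\geq1$ and $\cof(D)\geq\aleph_k$, then $\Phi\res D^k$ is nontrivial in $W$.
\end{lem}

\begin{proof}
    Suppose that some condition forces the $\Bbbb_D$-name $\dot\Upsilon$ to trivialize $\Phi\res D^k$.
    We begin by making several choices in $V$.
    For each $t\in D^{k-1}$, use Lemma \ref{support_lem} to choose a countable $S(t)\subseteq D$ which contains the entries of $t$ and satisfies
    \[\|z\in I_t\wedge\dot\Upsilon_t(z)=m\|\in\Bbbb_{S(t)}\quad\text{for all }z\text{ and }m.\]
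    Let $w\in D^k$ be given by Lemma \ref{free_lem}, and let $A$ be the downward closure of $\bigcap_{\ell<k}S(w^\ell)$.
    Thus no entry of $w$ is in $A$.
    Choose $\pi\colon D\to k$ so that
    \[a\notin S(w^{\pi(a)})\quad\text{for all }a\in D\setminus A.\]
    Since $w_\ell\in S(w^m)$ for $m\neq\ell$, we must have $\pi(w_\ell)=\ell$.

    \begin{claim}\label{theta_claim}
        There is an alternating $\theta\colon D^{k-1}\to\Zbb$ such that $d\theta_w=1$, while $d\theta_u=0$ whenever $\ell<k$ and $u\in(S(w^\ell)\setminus A)^k$.
    \end{claim}

    \begin{proof}
        Let $\eta\colon\{0,\ldots,k-1\}^{k-1}\to\Zbb$ send each permutation of $(1,\ldots,k-1)$ to its sign and all other sequences to $0$.
        (For $k=1$ this means $\eta_\emptyset=1$.)
        Put $\theta_t=\eta_{\pi\circ t}$, so that $d\theta_u=d\eta_{\pi\circ u}$.
        Then $d\theta_w=d\eta_{(0,\ldots,k-1)}=1$.
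        If $u\in(S(w^\ell)\setminus A)^k$, then $\pi\circ u$ omits the value $\ell$ and hence has a repeated entry.
        Since $d\eta$ is alternating, $d\theta_u=0$.
    \end{proof}

    Fix $(p,\dot q)\in\Cbb*\dot\Hbb$ and $n<\omega$ such that $(p,\dot q)$ forces
    \begin{equation}\label{triv_eq}
        \Phi_w(i,j)=d\dot\Upsilon_w(i,j)\quad\text{for all }(i,j)\in I_w\text{ with }i\geq n.
    \end{equation}
    Applying Lemma \ref{sep_lem}(\ref{sep_dense}) in the Cohen extension and then strengthening $p$, we may assume that $p$ decides the stem of $\dot q$ and that this stem separates $A$ at some $i\geq n$.
    Choose $j>0$ greater than every integer occurring in the sequences of this stem, and so large that $\dom(p)$ contains no pair $(t,z)$ with $z=(i,j)$.
    Fix this $z$.
    Let $F\subseteq D$ be a finite set containing the entries of $w$ and of every sequence $u\in\dom(p)$.

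    Let $g\subseteq\Cbb$ be generic with $p\in g$, and let $\Psi,\varepsilon$ be the families it gives.
    Define $\Psi',\varepsilon'$ by making the following changes and no others:
    \begin{align*}
        \Psi'_t(z)&=\Psi_t(z)+\theta_t&&\text{for }t\in D^{k-1},\\
        \varepsilon'_u(z)&=\varepsilon_u(z)-d\theta_u&&\text{for }u\in D^k\setminus F^k.
    \end{align*}
    This coordinatewise translation defines an automorphism of $\Cbb$ in $V$, and it fixes $p$ by the choice of $z$ and $F$.
    Hence $\Psi',\varepsilon'$ come from a generic filter $g'$ with $p\in g'$ and $V[g']=V[g]$.

    As the two models are equal, $g$ and $g'$ interpret $\dot\Hbb$ as the same poset $\Hbb$.
    They interpret $\dot q$ as conditions $q,q'\in\Hbb$ with the same stem.
    By Lemma \ref{sep_lem}(\ref{sep_point}), we may take $H\subseteq\Hbb$ generic over $V[g]$ such that $q,q'\in H$ and
    \begin{equation}\label{sep_eq}
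        \{a\in F\mid z\in I_{x_a}\}=F\setminus A.
    \end{equation}
    In particular, $z\in I_w$.
    Both $g*H$ and $g'*H$ are generic for $\Cbb*\dot\Hbb$ over $V$, both contain $(p,\dot q)$, and they give the same reals $x_a$.
    Write $\Phi,\Upsilon$ for the families obtained from the first, and $\Phi',\Upsilon'$ for those obtained from the second.

    \begin{claim}\label{change_claim}
        $\Phi'_w(z)=\Phi_w(z)+1$, but $\Upsilon'_{w^\ell}(z)=\Upsilon_{w^\ell}(z)$ for every $\ell<k$.
    \end{claim}

    \begin{proof}
        For $u\in D^k\setminus F^k$, the changes to $d\Psi_u$ and $\varepsilon_u$ cancel.
        So the only differences between $\Phi$ and $\Phi'$ are given by
        \[\Phi'_u(z)=\Phi_u(z)+d\theta_u\quad\text{for }u\in F^k\text{ with }z\in I_u.\]
        By \eqref{sep_eq}, these $u$ are exactly the members of $(F\setminus A)^k$.
        Claim \ref{theta_claim} now shows that $\Phi'_w(z)=\Phi_w(z)+1$, and that $\Phi'_u=\Phi_u$ whenever all entries of $u$ lie in $S(w^\ell)$.
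        By Lemma \ref{support_lem}, the two generic filters agree on $\Bbbb_{S(w^\ell)}$.
        They therefore give $\dot\Upsilon_{w^\ell}(z)$ the same value.
    \end{proof}

    Applying \eqref{triv_eq} to both filters and using Claim \ref{change_claim}, we reach the contradiction
    \[\Phi_w(z)=d\Upsilon_w(z)=d\Upsilon'_w(z)=\Phi'_w(z)=\Phi_w(z)+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
    The model $W$ is a ccc extension of $V$.
    By Lemmas \ref{coherent_lem} and \ref{nontrivial_lem}, in $W$ the reals $x_a$ form a cofinal copy of $D$ which carries a nontrivial coherent $k$-family whenever $k\geq1$ and $\aleph_k\leq\cof(D)$.
    As explained in section \ref{model_section}, $\lim^k\Abf\neq0$ for each such $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{snv_thm}]
    Apply Theorem \ref{main_thm} with $D$ a regular uncountable cardinal $\kappa$.
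    The extension preserves cardinals and cofinalities and has a cofinal $<^*$-increasing sequence of length $\kappa$.
    It therefore satisfies $\mathfrak b=\mathfrak d=\kappa$, together with $\lim^k\Abf\neq0$ for all $k\geq1$ with $\aleph_k\leq\kappa$.
    Take $\kappa=\omega_n$ for (1) and $\kappa=\omega_{\omega+2}$ for (2).
\end{proof}

\end{document}
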